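% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\NoRunningHeads
\magnification=\magstep1
\parskip=5pt
\pagewidth{32pc}
\pageheight{47pc}
\topmatter
\title Seshadri constants in a family via the genus formula
\endtitle
\subjclass
14C20, 14J10
\endsubjclass
\abstract
This note gives a short proof of Oguiso's finiteness theorem: in a family of
polarized surfaces of degree $d$, the local Seshadri constants take only
finitely many values below any given $\alpha < \sqrt{d}$. We bound their
denominators directly by the genus formula and the Hodge index theorem, with
no auxiliary divisor and no cohomology of the family. The bound is explicit
and holds in every characteristic. We also include a proof, without Hilbert
schemes, of his theorem that the points with Seshadri constant at most $a$
form a Zariski closed set.
\endabstract
\endtopmatter

\document
\head 1. Introduction - Background and Results \endhead

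The theorems reproved in this note are due to Keiji Oguiso [O], and the
inequality on which our argument rests is taken from Thomas Bauer's proof of
a lower bound for Seshadri constants [B, Theorem 3.1]. Our contribution is
the observation that this inequality, applied to curves of large
multiplicity, yields the whole of Oguiso's finiteness theorem in a few lines.

We keep the setting of [O]. The ground field is algebraically closed, of
arbitrary characteristic. Points are closed, and curves are integral and
complete. A polarized surface $(X, L)$ consists of an irreducible smooth
projective surface and an ample invertible sheaf on it, and its degree is
$(L^{2})$. A family $(f : \Cal X \rightarrow \Cal B, \Cal L)$ of polarized
surfaces of degree $d$ consists of a flat proper morphism to an irreducible
noetherian scheme and an $f$-ample invertible sheaf, each fiber
$(\Cal X_{t}, \Cal L_{t})$ being a polarized surface of degree $d$.

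Writing $m_{x}(C)$ for the multiplicity of a curve $C \subset X$ at $x$, one
defines the local and the global Seshadri constants by
$$
\epsilon(L, x) := \inf_{C \ni x} \frac{(L.C)}{m_{x}(C)}, \qquad
\epsilon(L) := \inf_{x \in X} \epsilon(L, x).
$$
If $\pi$ is the blow up of $x$ and $E$ is its exceptional curve, then
$\pi^{*}L - \epsilon(L, x)E$ is nef, and so has non-negative square. This is
the familiar bound $\epsilon(L, x) \leq \sqrt{d}$.

Our main purpose is to prove [O, Theorem 1], in the following explicit form:

\proclaim{Theorem 1} Let $\Sigma$ be the set of all the numbers
$\epsilon(\Cal L_{t}, x)$, where $t \in \Cal B$ and $x \in \Cal X_{t}$, for a
family $(f : \Cal X \rightarrow \Cal B, \Cal L)$ of polarized surfaces of
degree $d$. Then $\Sigma \cap (0, \alpha]$ is finite for every real
$\alpha < \sqrt{d}$. Hence $\Sigma$ can accumulate only at $\sqrt{d}$, and
only from below.

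More precisely, there is a number $\sigma \geq 0$ such that
$\sigma \Cal L_{t} - K_{\Cal X_{t}}$ is nef for all $t$. For any such
$\sigma$ and for $0 < \alpha < \sqrt{d}$, each element of
$\Sigma \cap (0, \alpha]$ is a fraction with denominator at most
$$
N(\alpha) := \frac{\sigma\alpha + 3}{1 - \alpha^{2}/d}.
$$
\endproclaim

The proof in [O] has three steps. First, a curve computing
$\epsilon(\Cal L_{t}, x)$ is obtained from the Nakai-Moishezon criterion for
real divisors ([CP], [S, Proposition 4]). Next, its degree is bounded by
showing that it is a component of an auxiliary divisor which is very singular
at $x$. This divisor is constructed as in [B, Section 5], uniformly in $t$,
from Serre vanishing, base change, Riemann-Roch and a count of conditions.
Finally, the multiplicity is bounded by means of a second divisor, taken from
a very ample multiple of $\Cal L_{t}$. We replace all three steps by one
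quadratic inequality for the multiplicity. The family enters only through
the existence of $\sigma$, which comes from the definition of ampleness.

Related numerical arguments are known in special situations. Bauer and
Szemberg [BS2, Theorem 4.1] use the genus formula and the index theorem to
show that the Seshadri constants in $(0, 1)$ of an ample adjoint bundle have
the form $(m-1)/m$. At very general points of a complex surface, Bauer
[B, Theorem 4.1] and Harbourne and Ro\'e [HR] obtain degree bounds and
discreteness from the index theorem and an inequality for moving curves. We
have not found Theorem 1, which concerns all points of all fibers, derived
in this way in the literature.

The existence of a computing curve is an input in [O]. Here it comes out of
the proof, together with [O, Corollary 2]:

\proclaim{Corollary 2} On a polarized surface $(X, L)$ of degree $d$, every
$\epsilon(L, x) < \sqrt{d}$ is equal to $(L.C)/m_{x}(C)$ for some curve
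$C \ni x$, and is therefore rational. Moreover,
$\epsilon(L) = \epsilon(L, x)$ for some $x \in X$.
\endproclaim

See [BS1, Proposition 1.1] for another proof of the first assertion. Examples
in which $\epsilon(L, x) = \sqrt{d}$ is irrational appear in the recent
preprint [LU].

For completeness we also prove the other theorem of [O]:

\proclaim{Theorem 3} For a family as in Theorem 1 and any $a \in \Bbb R$, the
set $\Cal X(a)$ of points $x \in \Cal X$ with
$\epsilon(\Cal L_{f(x)}, x) \leq a$ is Zariski closed.
\endproclaim

In place of the relative Hilbert schemes of [O], we use the openness of
ampleness. This approach to semi-continuity is by now standard
(cf. [L, Example 5.1.11]), and we claim no novelty for it. Theorem 1 does not
depend on it.

Since $N(\alpha)$ involves only $\alpha$, $\sigma$ and $d$, the finiteness
extends to classes of surfaces which do not lie in any one family:

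\proclaim{Corollary 4} Fix $\sigma \geq 0$ and $\alpha > 0$. Let $(X, L)$ run
through all polarized surfaces, in all characteristics, such that
$\sigma L - K_{X}$ is nef and $(L^{2}) > \alpha^{2}$. Then only finitely many
numbers in $(0, \alpha]$ occur as $\epsilon(L, x)$.
\endproclaim

\head 2. Proof of Theorems \endhead

\proclaim{Lemma (2.1)} Let $C$ be a curve on a polarized surface $(X, L)$ of
degree $d$, and let $x \in C$ be a point of multiplicity $m$. Then
$$
m(m-1) - 2 \leq (L.C)^{2}/d + (K_{X}.C).
$$
\endproclaim

\remark{Remark} This is the inequality from the proof of [B, Theorem 3.1]
mentioned above. We recall its derivation from three textbook facts, all
valid in any characteristic.
\endremark

\demo{Proof} The strict transform of $C$ on the blow up of $x$ has arithmetic
genus $p_{a}(C) - m(m-1)/2$ [H, Corollary V.3.7]. This number is
non-negative, because the strict transform is integral. By the adjunction
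formula [H, Exercise V.1.3],
$$
m(m-1) - 2 \leq 2p_{a}(C) - 2 = (C^{2}) + (K_{X}.C).
$$
By the Hodge index theorem [H, Theorem V.1.9], a divisor orthogonal to $L$
has non-positive square. For the divisor $dC - (L.C)L$, this says
$(C^{2}) \leq (L.C)^{2}/d$. \qed
\enddemo

\head Proof of Theorem 1 \endhead

Being flat and proper with smooth fibers, $f$ is smooth. So
$\omega := \bigwedge^{2}\Omega_{\Cal X/\Cal B}$ is invertible and restricts to
the canonical sheaf on each fiber. Cover $\Cal B$ by finitely many affine open
sets $U_{i}$. As $\Cal L$ is ample on each $f^{-1}(U_{i})$, the sheaf
$\Cal L^{\otimes \sigma} \otimes \omega^{-1}$ is globally generated on each
of them for a large integer $\sigma$. Thus
$\sigma \Cal L_{t} - K_{\Cal X_{t}}$ is nef for all $t$. Fix any
$\sigma \geq 0$ with this last property.

Let $0 < \alpha < \sqrt{d}$. Consider a curve $C$ in any fiber $\Cal X_{t}$
and a point $x \in C$, and put $e := (\Cal L_{t}.C)$ and $m := m_{x}(C)$.
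Suppose $e/m \leq \alpha$. Since $(K_{\Cal X_{t}}.C) \leq \sigma e$,
Lemma (2.1) gives
$$
m(m-1) - 2 \leq \alpha^{2}m^{2}/d + \sigma\alpha m.
$$
Dividing by $m$, we get
$$
(1 - \alpha^{2}/d)\, m \leq \sigma\alpha + 1 + 2/m \leq \sigma\alpha + 3,
$$
that is, $m \leq N(\alpha)$. So $e/m$ belongs to the finite set $F(\alpha)$
of fractions in $(0, \alpha]$ with denominator at most $N(\alpha)$.

Now let $\epsilon(\Cal L_{t}, x) \leq \alpha$, and choose
$\beta \in (\alpha, \sqrt{d})$. Only the ratios $e/m \leq \beta$ matter in the
infimum defining $\epsilon(\Cal L_{t}, x)$, and these lie in the finite set
$F(\beta)$. The infimum is therefore attained by a curve, so that
$\epsilon(\Cal L_{t}, x) \in F(\alpha)$. \qed

\head Proof of Corollaries 2 and 4 \endhead

Regard $(X, L)$ as a family over a point. The first assertion of Corollary 2
was shown in the last paragraph. If $\epsilon(L) < \alpha < \sqrt{d}$, then
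$\epsilon(L)$ is the minimum of the finite set $\Sigma \cap (0, \alpha]$. If
$\epsilon(L) = \sqrt{d}$, then $\epsilon(L, x) = \sqrt{d}$ for every $x$.

In Corollary 4, every degree is at least
$d_{0} := \lfloor \alpha^{2} \rfloor + 1$. By Theorem 1, the values in
question are fractions with denominator at most
$(\sigma\alpha + 3)/(1 - \alpha^{2}/d_{0})$. \qed

\head Proof of Theorem 3 \endhead

The set $\Cal X(a)$ is empty for $a < 0$, and for $a \geq 0$ it is the
intersection of the sets $\Cal X(r)$ over all rational $r > a$. So we may
take $a = p/q$ with positive integers $p$ and $q$.

Let $(X, L)$ be a fiber, $\pi$ the blow up of a point $x \in X$, $E$ the
exceptional curve, and $A := q\pi^{*}L - pE$. We claim that
$$
\epsilon(L, x) > a \quad \Longleftrightarrow \quad A \text{ is ample}.
\tag 1
$$
The curves on the blow up are $E$ and the strict transforms $\tilde{C}$ of
the curves $C \subset X$, and one has
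$$
(A^{2}) = q^{2}(d - a^{2}), \quad (A.E) = p, \quad
(A.\tilde{C}) = q\,((L.C) - a\,m_{x}(C)).
$$
By the classical Nakai-Moishezon criterion [H, Theorem V.1.10], $A$ is ample
exactly when all these numbers are positive. This means that $a < \sqrt{d}$
and that $(L.C)/m_{x}(C) > a$ for every curve $C \ni x$. Both conditions
follow from $\epsilon(L, x) > a$, since $\epsilon(L, x) \leq \sqrt{d}$.
Conversely, if $\epsilon(L, x) \leq a < \sqrt{d}$, the curve given by
Corollary 2 violates the second condition. This proves (1).

Let $\Cal Y$ be the blow up of $\Cal X \times_{\Cal B} \Cal X$ along the
diagonal, with exceptional divisor $\Cal E$, and let
$g, h : \Cal Y \rightarrow \Cal X$ be induced by the two projections. The
diagonal is a section of the first projection, which is smooth, so this blow
up commutes with passage to the fibers. Hence $g^{-1}(x)$ is the blow up of
$\Cal X_{f(x)}$ at $x$, and $h^{*}\Cal L^{\otimes q}(-p\Cal E)$ restricts to
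$A$ on it.

For a proper morphism of noetherian schemes, the locus in the base over which
a given invertible sheaf is ample on the fiber is open
([G, Th\'eor\`eme 4.7.1], [L, Theorem 1.2.17]). Applying this to $g$ and
using (1), we see that the complement of $\Cal X(a)$ is open. \qed

\Refs
\widestnumber\key{BS2}

\ref
\key B
\by Th. Bauer
\paper Seshadri constants on algebraic surfaces
\jour Math. Ann.
\vol 313
\yr 1999
\pages 547--583
\endref

\ref
\key BS1
\by Th. Bauer and T. Szemberg
\paper Seshadri constants on surfaces of general type
\jour Manuscripta Math.
\vol 126
\yr 2008
\pages 167--175
\endref

\ref
\key BS2
\by Th. Bauer and T. Szemberg
\paper On the Seshadri constants of adjoint line bundles
\jour Manuscripta Math.
\vol 135
\yr 2011
\pages 215--228
\endref

\ref
\key CP
\by F. Campana and T. Peternell
\paper Algebraicity of the ample cone of projective varieties
\jour J. reine angew. Math.
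\vol 407
\yr 1990
\pages 160--166
\endref

\ref
\key G
\by A. Grothendieck
\paper \'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie
\jour Publ. Math. IH\'ES
\vol 11
\yr 1961
\endref

\ref
\key H
\by R. Hartshorne
\book Algebraic Geometry
\publ Springer-Verlag
\yr 1977
\endref

\ref
\key HR
\by B. Harbourne and J. Ro\'e
\paper Discrete behavior of Seshadri constants on surfaces
\jour J. Pure Appl. Algebra
\vol 212
\yr 2008
\pages 616--627
\endref

\ref
\key L
\by R. Lazarsfeld
\book Positivity in Algebraic Geometry I
\publ Springer-Verlag
\yr 2004
\endref

\ref
\key LU
\by A. Laface and L. Ugaglia
\paper Irrational Seshadri constants from dihedral orbits
\jour preprint, arXiv:2609.26521
\yr 2026
\endref

\ref
\key O
\by K. Oguiso
\paper Seshadri constants in a family of surfaces
\jour Math. Ann.
\vol 323
\yr 2002
\pages 625--631
\finalinfo Statements are numbered as in arXiv:math/0002211
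\endref

\ref
\key S
\by A. Steffens
\paper Remarks on Seshadri constants
\jour Math. Z.
\vol 227
\yr 1998
\pages 505--510
\endref

\endRefs
\enddocument
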